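\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Forms of non-uniruled varieties]{The local-global principle for forms of non-uniruled varieties over finitely generated fields}
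\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur conjectured that a projective variety over a number field has only finitely many forms that are isomorphic to it over every completion. We study this question for a non-uniruled variety $X$ over a finitely generated field $K$ of characteristic zero, with a divisorial set of places. If $K$ has transcendence degree at least two, we prove that $X$ has no such forms other than itself, either up to isomorphism or up to birational equivalence. The same holds in transcendence degree one if the Albanese variety of $X$ is trivial. No assumption is made on the automorphism group, which need not be finitely generated. As an application, we obtain a local-global principle for the conjugacy of birational transformations. Along the way, we show that all birational transformations of $X$ are defined over a single finite extension of $K$, up to the action of an abelian variety.
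\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that over higher-dimensional finitely generated fields, a large class of varieties is determined by local data. Throughout, $K$ is a finitely generated field of characteristic zero and $d$ is its transcendence degree over $\Q$. We fix a {\it divisorial} set $V$ of places of $K$, that is, the set of discrete valuations attached to the prime divisors of a normal separated integral scheme of finite type over $\Z$ whose function field is $K$. Varieties are separated and geometrically integral, but need not be smooth or complete. A $K$-variety is called {\it non-uniruled} if it is not uniruled over the algebraic closure $\Kb$; this is the case whenever its Kodaira dimension is nonnegative.

Following Mazur \cite{Mazur}, we call a $K$-variety $X'$ a {\it companion} of $X$ if $X$ and $X'$ are isomorphic over the completion $K_v$ for all $v \in V$. Companions give classes in the kernel of the global-to-local map
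$$
\lambda_{G,V} \colon H^1(K , G) \longrightarrow \prod_{v \in V} H^1(K_v , G),
$$
where $G$ is the automorphism group of $X$. Over number fields there can be nontrivial companions, Selmer's cubic being the classical example. Mazur, working with the set of all places, conjectured that a projective variety has only finitely many of them. Building on the theorem of Borel and Serre \cite{BS} for linear groups, he deduced this from two hypotheses: the finiteness of the Tate-Shafarevich groups of abelian varieties, and certain finiteness properties of the component group $G/G^{\circ}$. It has since been found that $G/G^{\circ}$ need not even be finitely generated \cite{Les}, already for a blow-up of a K3 surface \cite{DO}.

For $d \geq 1$, the available results concern groups of finite type. A.~and I.~Rapinchuk \cite[Theorem 1.2]{RR} proved that $\lambda_{G,V}$ is {\it proper}, i.e.\ has finite fibers, when $G$ is a linear algebraic group and $G^{\circ}$ is a torus. Sa\"{\i}di and Tamagawa \cite{ST}, and Harari and Szamuely \cite{HS}, proved finiteness theorems for constant abelian varieties and other constant commutative groups over function fields of curves. Our first result answers Mazur's question for all non-uniruled varieties when $d \geq 2$. It needs neither of his hypotheses, and it gives uniqueness rather than finiteness.

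\begin{thm}\label{T:forms}
Let $X$ be a non-uniruled $K$-variety. Assume either that $d \geq 2$, or that $d = 1$ and a smooth projective model of $X$ has trivial Albanese variety. Then for any $K$-variety $X'$, we have:

\vskip1mm

\noindent \ {\rm (i)} if $X$ and $X'$ are $K_v$-isomorphic for all $v \in V$, then they are $K$-isomorphic;

\vskip1mm

\noindent {\rm (ii)} if $X$ and $X'$ are $K_v$-birational for all $v \in V$, then they are $K$-birational.
\end{thm}

By a theorem of Hanamura, recalled in \S\ref{S:Bir}, the birational transformations of a non-uniruled variety $X$ form a $K$-group $\BB_X$ locally of finite type, whose connected component is an abelian variety. Theorem \ref{T:forms} is a consequence of the following statement.

\begin{thm}\label{T:coh}
Let $X$ be a non-uniruled $K$-variety and $G$ be a closed $K$-subgroup of $\BB_X$.

\vskip1mm

\noindent \ \ {\rm (i)} If $d \geq 2$, then $\lambda_{G,V}$ is injective.

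\vskip1mm

\noindent \ {\rm (ii)} If $d = 1$ and $G^{\circ}$ is trivial, then $\lambda_{G,V}$ is injective.

\vskip1mm

\noindent {\rm (iii)} If $d = 1$ and $\Sha(G^{\circ}_L , V^L)$ is finite for every finite extension $L/K$, then $\lambda_{G,V}$ is proper.
\end{thm}

\noindent (Here $V^L$ is the set of places of $L$ lying above $V$, and $\Sha(A , V^L) = \ker \lambda_{A , V^L}$.)

\vskip2mm

Applying this to centralizers, we obtain a result on local-global conjugacy.

\begin{thm}\label{T:conj}
Let $K$ and $X$ be as in Theorem \ref{T:forms}. If $f , f' \in \Bir(X)$ are conjugate in $\Bir(X_{K_v})$ for all $v \in V$, then they are conjugate in $\Bir(X)$.
\end{thm}

When $G/G^{\circ}$ is not finitely generated, there is no formal reason for the Galois group to act on it through a finite quotient. This difficulty is removed by the next theorem, which is valid for all $d \geq 0$, and so also over number fields.

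\begin{thm}\label{T:def}
Let $X$ be a non-uniruled $K$-variety and $G$ be a closed $K$-subgroup of $\BB_X$. Then there is a finite extension $L/K$ such that
$$
G(\Kb) = G(L) \cdot G^{\circ}(\Kb).
$$
In particular, if a smooth projective model of $X$ has trivial Albanese variety, then all birational transformations of $X_{\Kb}$ are defined over one finite extension of $K$.
\end{thm}

After some preparations in \S\ref{S:Bir}, we prove Theorem \ref{T:def} in \S\ref{S:def}. In \S\ref{S:MW}, we find a place at which the Mordell-Weil group of a given abelian variety does not change under reduction. The remaining theorems are derived in \S\ref{S:proofs}. We use two techniques that appear in \cite{RR}: the construction of an inert divisorial place by Hilbert's Irreducibility Theorem (\cite[\S 2]{RR}), and the control of unramified extensions by purity and the smallness of fundamental groups (\cite[\S 4]{RR}).

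We do not settle Mazur's question for uniruled varieties, for which Theorem \ref{T:forms} can fail (see Remark \ref{R:uniruled}). For $d = 1$ and nontrivial $G^{\circ}$, our result is the conditional one stated in Theorem \ref{T:coh}(iii).

\section{Birational transformations of non-uniruled varieties}\label{S:Bir}

In this section, we describe the group $\BB_X$ and a finitely generated group on which it acts with small kernel. We write $\Gamma_F = \Ga(\Kb/F)$ for an algebraic extension $F/K$. For a projective variety $Y$, passing to graphs identifies the birational transformations of $Y$ with the points of an open subscheme $\underline{\Bir}(Y)$ of the Hilbert scheme of $Y \times Y$.

\begin{thm}[Hanamura {\cite[\S 2]{Han}}]\label{T:Han}
A non-uniruled variety over an algebraically closed field of characteristic zero has a smooth projective model $Y$ such that $\underline{\Bir}(Y)_{\mathrm{red}}$ is a group scheme locally of finite type under composition. Its connected component is $\Aut^{\circ}(Y)$, which is an abelian variety.
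\end{thm}

Let $X$ be a non-uniruled $K$-variety, and let $Y$ be such a model of $X_{\Kb}$. The resulting algebraic structure on $\Bir(X_{\Kb})$ does not depend on $Y$. Indeed, let $Y_1$ be a second such model. By generic flatness, the identity map of $\Bir(X_{\Kb})$ restricts to a morphism from a dense open subset of $\Aut^{\circ}(Y_1)$ to $\underline{\Bir}(Y)_{\mathrm{red}}$. Being a homomorphism, it is then a morphism everywhere, and the roles of $Y$ and $Y_1$ can be interchanged. Taking for $Y_1$ the Galois conjugates of $Y$, we get a descent datum. It is effective because each connected component is projective and has finitely many conjugates. This defines the $K$-group $\BB_X$, and
$$
\BB_X(\Kb) = \Bir(X_{\Kb})
$$
as groups with $\Gamma_K$-action.

A $\Gamma_K$-stable subgroup of $\BB_X(\Kb)$ is the group of points of a closed $K$-subgroup if and only if its intersection with $\BB_X^{\circ}(\Kb)$ is Zariski-closed.

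\begin{lemma}\label{L:closed}
The subgroup $\Aut(X_{\Kb})$ is closed in $\BB_X(\Kb)$.
\end{lemma}
\begin{proof}
We work over $\Kb$. Let $Z \subset \BB_X^{\circ}$ be an irreducible closed subset. Over a dense open subset of $Z$, the closures in $X \times X$ of the graphs of the elements of $Z$ are the fibers of a closed subscheme of $Z \times X \times X$. The condition that both projections of a fiber to $X$ be isomorphisms is constructible. By noetherian induction, $\Aut(X_{\Kb}) \cap \BB_X^{\circ}(\Kb)$ is a constructible subgroup, and hence it is closed.
\end{proof}

Next, we need the divisorial Zariski decomposition. Let $Y$ be a smooth projective variety over $\Kb$ with an ample divisor $H$. For a pseudo-effective $\mathbb{R}$-divisor $D$ and a prime divisor $E$, set
$$
\sigma_E(D) = \lim_{\varepsilon \to 0^+} \inf \{\, \mathrm{mult}_E\, \Delta \ \vert \ \Delta \geq 0, \ \Delta \equiv D + \varepsilon H \,\}.
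$$
We will use the following facts from \cite[Ch.~III, \S\S 1 and 5]{Nak}.

\vskip1.5mm

\noindent (a) The function $\sigma_E$ is homogeneous, subadditive and lower semicontinuous on the pseudo-effective cone. In particular, it vanishes on the closed convex cone $\mathrm{Mov}(Y)$ spanned by the classes of linear systems without fixed components.

\vskip1mm

\noindent (b) There are only finitely many $E$ with $\sigma_E(D) > 0$. If these are $E_1, \ldots , E_r$, then $\sigma_{E_i}(\sum_j a_j E_j) = a_i$ for all $a_1, \ldots , a_r \geq 0$.

\vskip1mm

\noindent (c) Let $\mu \colon Z \to Y$ be a birational morphism of smooth projective varieties and $F$ be an effective $\mu$-exceptional divisor. Then $\sigma_E(\mu^*D + F) = \sigma_E(\mu^*D) + \mathrm{mult}_E\, F$ for every prime divisor $E$ on $Z$. If $E$ is not exceptional, then $\sigma_E(\mu^*D) = \sigma_{\mu(E)}(D)$.

\vskip1.5mm

Suppose that $Y$ is not uniruled. Then its canonical class $\omega_Y$ is pseudo-effective by \cite{BDPP}. Let $E_1, \ldots , E_r$ be the prime divisors with $\sigma_{E_i}(\omega_Y) > 0$, and consider the finitely generated group
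$$
N(Y) = \NS(Y) / \langle E_1, \ldots , E_r \rangle.
$$
For $\mu$ as in (c), we have $\omega_Z = \mu^* \omega_Y + F$, where $F$ is effective and is supported on exactly the exceptional divisors. So the divisors that are factored out in $N(Z)$ are the exceptional ones and the strict transforms of the $E_i$. Hence $\mu_*$ induces an isomorphism $N(Z) \simeq N(Y)$. Using common resolutions, we see that $N(Y)$ is functorial for birational maps. We may therefore write $N(X)$ for this group, computed on any smooth projective model of $X_{\Kb}$. It carries compatible actions of $\Bir(X_{\Kb})$ and $\Gamma_K$, and the latter action factors through a finite quotient.

\begin{prop}\label{P:kernel}
The kernel of the action of $\BB_X(\Kb)$ on $N(X)$ contains $\BB_X^{\circ}(\Kb)$ as a subgroup of finite index.
\end{prop}

\noindent (An action of this kind, on the class group of a quasi-minimal model, was used by Prokhorov and Shramov \cite{PS} to study finite subgroups.)

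\begin{proof}
Take $Y$ as in Theorem \ref{T:Han}, let $n = \dim Y$, and let $H$ be very ample. The connected group $\Aut^{\circ}(Y)$ acts trivially on $\NS(Y)$, which gives the inclusion.

Let $S \subset \NS(Y) \otimes \mathbb{R}$ be the span of $E_1, \ldots , E_r$. We claim that $S \cap \mathrm{Mov}(Y) = \{0\}$. Write an element of this intersection as $D = \sum a_j E_j - \sum b_j E_j$, with $a_j , b_j \geq 0$ and $a_j b_j = 0$. By (a) and (b),
$$
a_i = \sigma_{E_i}\Big(D + \sum b_j E_j\Big) \leq \sigma_{E_i}(D) + b_i = b_i,
$$
so $a_i = 0$ for all $i$. Since $D$ is pseudo-effective, all $b_j$ vanish as well. This proves the claim. It follows that the closed convex set $(H + S) \cap \mathrm{Mov}(Y)$ contains no ray, and is therefore bounded.

Now suppose that $\gamma$ acts trivially on $N(Y)$. The strict transform $\gamma^*H$ of a general member of $\vert H \vert$ has its class in this bounded set. On the graph of $\gamma$, let $H_1$ and $H_2$ be the two pullbacks of $H$, and set $e_i = H_1^{n-i} H_2^i$. Then $e_0 = H^n$, and $e_1 = \gamma^*H \cdot H^{n-1}$ is bounded independently of $\gamma$. The Khovanskii-Teissier inequalities $e_{i-1} e_{i+1} \leq e_i^2$ give $e_i \leq e_1^i / e_0^{i-1}$ for $i \geq 1$. Thus the graphs have bounded degree in $Y \times Y$. Integral subvarieties of bounded degree have only finitely many Hilbert polynomials \cite[\S 2]{FGA}. So the kernel lies in an open subscheme of $\BB_X$ of finite type, and hence in finitely many connected components.
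\end{proof}

\section{Theorem \ref{T:def}: fields of definition}\label{S:def}

We will single out, in each component of $G$, a point whose field of definition has bounded degree and is unramified over a fixed model. The absence of ramification comes from the following result.

\begin{thm}[Matsusaka-Mumford {\cite[Theorem 1]{MM}}]\label{T:MM}
Let $R$ be an excellent discrete valuation ring with fraction field $M$. Let $\mathscr{X}$ be a smooth projective $R$-scheme with geometrically integral fibers, whose special fiber is not geometrically ruled. Then every birational transformation of $\mathscr{X}_M$ preserves the valuation of $M(\mathscr{X})$ attached to the special fiber.
\end{thm}

\noindent (This is a consequence of Abhyankar's theorem that an exceptional divisor over a regular scheme is ruled; see \cite[Ch.~VI, \S 1]{Kol}.)

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:def}.} We may assume that $X$ is smooth and projective, and we are free to replace $K$ by a finite extension. So we may also assume that $X$ has a $K$-point, which we use to define the Albanese morphism $X \to J$. Each $\gamma \in \Bir(X_{\Kb})$ induces an automorphism $\gamma_*$ of the variety $J_{\Kb}$. It is the composition of a translation and a group automorphism, called the linear part of $\gamma$.

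Set $A = G^{\circ}$. Let $H \subset G(\Kb)$ be the subgroup of elements that act trivially on $N(X)$ and have trivial linear part. Each $h \in H$ acts on $J$ as the translation by a point $u(h)$, and $u \colon H \to J(\Kb)$ is a homomorphism. The group $H$ contains $A(\Kb)$. By Proposition \ref{P:kernel}, and because $G \cap \BB_X^{\circ}$ has finitely many components, the index $[H : A(\Kb)]$ is finite.

By the Nishi-Matsumura theorem \cite{Mat}, if an abelian variety acts faithfully on a smooth projective variety, then the induced homomorphism to the Albanese variety has finite kernel. This applies to $u \colon A \to J$ in view of Theorem \ref{T:Han}. In particular, $\BB_X^{\circ}$ is trivial if $J$ is, so the second assertion of the theorem follows from the first. By Poincar\'e's reducibility theorem, there are a $K$-homomorphism $\rho \colon J \to A$ and an integer $n \geq 1$ such that $\rho(u(a)) = na$ for all $a \in A(\Kb)$. The group
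$$
\Phi = \ker \big( \rho \circ u \colon H \to A(\Kb) \big)
$$
meets $A(\Kb)$ in $A[n]$, and hence is finite. Enlarging $K$, we may assume that $\Gamma_K$ acts trivially on $\Phi$, on $N(X)$, and on $\mathrm{End}(J_{\Kb})$.

Define a $\Gamma_K$-equivariant map $c \colon G(\Kb) \to A(\Kb)$ by $c(\gamma) = \rho(\gamma_*^{-1}(0))$. Then
\begin{equation}\label{E:c}
c(\gamma h) = c(\gamma) - \rho(u(h)) \ \ \text{for all} \ \ \gamma \in G(\Kb), \ h \in H.
\end{equation}
Let $\Sigma = c^{-1}(0)$. Since $A(\Kb)$ is divisible, (\ref{E:c}) shows that $G(\Kb) = \Sigma \cdot A(\Kb)$. It is therefore enough to find one finite extension of $K$ over which all elements of $\Sigma$ are defined.

Let $\gamma \in \Sigma$ and $\sigma \in \Gamma_K$. The elements $\gamma$ and $\sigma(\gamma)$ act in the same way on $N(X)$ and have the same linear part, so $\gamma^{-1}\sigma(\gamma) \in H$. Since both lie in $\Sigma$, equation (\ref{E:c}) gives $\gamma^{-1}\sigma(\gamma) \in \Phi$. As $\Gamma_K$ acts trivially on $\Phi$, we obtain a continuous homomorphism
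$$
\chi_{\gamma} \colon \Gamma_K \longrightarrow \Phi, \ \ \ \sigma \mapsto \gamma^{-1}\sigma(\gamma),
$$
and $\gamma$ is defined over the fixed field $M$ of its kernel.

Choose a regular integral scheme $\mathfrak{S}$ of finite type over $\Z[1/\vert \Phi \vert]$, with function field $K$, such that $X$ extends to a smooth projective $\mathfrak{S}$-scheme $\mathscr{X}$ with geometrically integral fibers. This choice is independent of $\gamma$. No geometric fiber of $\mathscr{X}$ is ruled. Indeed, a ruled fiber is separably uniruled, so it carries a free rational curve. Such a curve deforms to a free curve on the geometric generic fiber, which would then be uniruled (see \cite[Ch.~IV, 1.9 and 1.10]{Kol}).

\begin{lemma}\label{L:unram}
For every $\gamma \in \Sigma$, the homomorphism $\chi_{\gamma}$ is unramified at all prime divisors of $\mathfrak{S}$.
\end{lemma}
\begin{proof}
Let $R \subset M$ be a valuation ring lying over a prime divisor of $\mathfrak{S}$, and let $\sigma \in \Ga(M/K)$ belong to its inertia group. Let $\nu$ be the valuation of $M(X)$ attached to the special fiber of $\mathscr{X}_R$. The automorphism of $M(X)$ induced by $\sigma$ preserves $\nu$ and acts trivially on its residue field. By Theorem \ref{T:MM}, the automorphism induced by $\gamma$ also preserves $\nu$. Now $\delta = \gamma^{-1}\sigma(\gamma)$ acts on $M(X)$ as a commutator of these two automorphisms. So $\delta$ preserves $\nu$ and acts trivially on its residue field.

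Moreover, $\delta$ is $M$-linear, and a uniformizer of $R$ is a uniformizer for $\nu$. Hence $\delta$ acts trivially on $\mathfrak{m}^i/\mathfrak{m}^{i+1}$ for all $i \geq 0$, where $\mathfrak{m}$ is the maximal ideal of the valuation ring $\mathcal{O}$ of $\nu$. Thus $\delta$ is unipotent on each $\mathcal{O}/\mathfrak{m}^i$. Its order divides $\vert \Phi \vert$, which is invertible in $\mathcal{O}$, so $\delta$ is trivial on each of these rings. Therefore $\delta = 1$.
\end{proof}

By Zariski-Nagata purity, every $\chi_{\gamma}$ now factors through the \'etale fundamental group of $\mathfrak{S}$. The higher-dimensional Hermite-Minkowski theorem \cite{HH} states that the fundamental group of a connected flat scheme of finite type over $\Z$ has only finitely many open subgroups of any given index. So the $\chi_{\gamma}$ have only finitely many different kernels, and we can take for $L$ the compositum of the corresponding fields. \hfill $\Box$

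\section{Reduction of Mordell-Weil groups at a divisorial place}\label{S:MW}

For a place $w$ of a field $L$, we let $L^{(w)}$ denote the residue field. If an abelian variety $A$ has good reduction at $w$, we denote this reduction by $A^{(w)}$. This section is devoted to the following statement.

\begin{prop}\label{P:MW}
Assume that $d \geq 2$. Let $A$ be an abelian variety over $K$ and $L/K$ be a finite Galois extension. Then there exists $v \in V$ such that $A$ has good reduction at $v$, the place $v$ has a unique extension $w$ to $L$, and the reduction map
$$
A(L) \longrightarrow A^{(w)}(L^{(w)})
$$
is bijective.
\end{prop}

Over uncountable fields, results of this kind for the restriction of sections to very general curves are due to Graber and Starr \cite{GS}. To find a suitable divisor over a countable field, we use the next theorem, whose proof rests on ideas of Serre and Terasoma.

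\begin{thm}[Andr\'e {\cite[\S 5]{And}}; see also {\cite[Proposition 3.6 and \S 8]{MP}}]\label{T:And}
Let $\ell$ be a number field and $T \subset \mathbb{A}^1_{\ell}$ be a dense open subset with generic point $\eta$. Let $Y \to T$ be a smooth projective morphism with geometrically integral fibers. Then the specialization map $\NS(Y_{\bar{\eta}}) \to \NS(Y_{\bar{t}})$ is bijective for all $t$ in a Hilbert subset of $\ell$.
\end{thm}

We will also need a standard rigidity property.

\begin{lemma}\label{L:rigid}
Let $\varphi$ be a homomorphism of abelian schemes over a variety $S$ defined over an algebraically closed field of characteristic zero. If the source of $\varphi$ is constant, then $\ker \varphi_s$ does not depend on the geometric point $s$ of $S$. If the target is constant, then $\mathrm{im}\: \varphi_s$ does not depend on $s$.
\end{lemma}
\begin{proof}
The $n$-torsion subschemes are finite \'etale over the connected scheme $S$. So both assertions hold for the restriction of $\varphi$ to the $n$-torsion, for every $n$. It remains to observe that a closed subgroup of an abelian variety in characteristic zero is the closure of its torsion points.
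\end{proof}

\noindent {\it Proof of Proposition \ref{P:MW}.} We first construct a pencil of divisors, then choose a member of it, and finally compare the two groups of sections.

\vskip1mm

\noindent {\it The pencil.} Let $U \subset \mathbb{A}^m_{\Q}$ be a smooth affine dense open subset of the generic fiber of the scheme that defines $V$. All prime divisors of $U$ give places in $V$. Shrinking $U$, we may assume that $A$ extends to an abelian scheme over $U$, and that the normalization $\widetilde{U}$ of $U$ in $L$ is finite \'etale over $U$. Let $\cA$ be the pullback of this abelian scheme to $\widetilde{U}$, and let $\cB$ be its dual, so that $\cA = \Pic^0_{\cB/\widetilde{U}}$. Let $\ell \subset \Qb$ be the algebraic closure of $\Q$ in $L$. We view $\widetilde{U}$ as a geometrically integral $\ell$-variety of dimension $d$. All base changes below are taken over $\ell$.

Since $d \geq 2$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} shows that a general affine-linear function on $\mathbb{A}^m$ cuts out a smooth irreducible divisor on $\widetilde{U}_{\Qb}$, and that two general such functions have a common zero there. Choose two general functions $f_0 , f_1$ with rational coefficients and a common zero $x \in \widetilde{U}(\Qb)$. For a small enough dense open $T \subset \mathbb{A}^1_{\ell}$, with coordinate $\tau$, the scheme
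$$
\cD = \{ f_0 = \tau f_1 \} \subset \widetilde{U} \times T
$$
is smooth over $T$ with geometrically integral fibers. The projection $\cD \to \widetilde{U}$ is birational, and every geometric fiber of $\cD \to T$ contains $x$.

Set $W = \cB \times_{\widetilde{U}} \cD$. By resolution of singularities, after shrinking $T$ we can embed $W$ into a smooth projective $T$-scheme $Y$ with geometrically integral fibers, as the complement of a relative simple normal crossings divisor. For a geometric point $z$ of $T$, let
$$
N_z = \mathrm{coker}\big( \Pic^0(Y_z) \to \Pic(W_z) \big).
$$
This is the quotient of $\NS(Y_z)$ by the classes of the components of $Y_z \setminus W_z$.

\vskip1mm

\noindent {\it The choice of $v$.} Let $\Omega$ be an algebraic closure of $\Qb(\tau)$, defining the geometric generic point $\bar{\eta}$. The group $\Ga(\Omega/\ell(\tau))$ acts on $\NS(Y_{\bar{\eta}})$ through a finite quotient. Every Hilbert subset of $\ell$ contains infinitely many rational numbers \cite[Ch.~12 and 13]{FJ}. So by Theorem \ref{T:And}, there is $t \in \Q \cap T(\ell)$ such that

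\vskip1mm

\noindent (1) the specialization map $\NS(Y_{\bar{\eta}}) \to \NS(Y_{\bar{t}})$ is bijective;

\noindent (2) a decomposition group at $t$ has the same image in $\Aut(\NS(Y_{\bar{\eta}}))$ as $\Ga(\Omega/\ell(\tau))$.

\vskip1mm

\noindent The boundary components of $Y_{\bar{\eta}}$ specialize bijectively to those of $Y_{\bar{t}}$. Hence (1) gives an isomorphism $N_{\bar{\eta}} \simeq N_{\bar{t}}$, which is equivariant for the decomposition group.

The prime divisor $D = \cD_t$ of $\widetilde{U}$ is the full preimage of the divisor $f_0 = t f_1$ on $U$. So it defines a place $w$ of $L$ that is the only extension of a place $v \in V$. A rational section of an abelian scheme over a smooth variety is regular. Thus the reduction map is the restriction map $\cA(\widetilde{U}) \to \cA(D)$. We will show that
\begin{equation}\label{E:res}
\cA(\widetilde{U}_{\Qb}) \longrightarrow \cA(D_{\Qb})
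\end{equation}
is injective and that its image contains $\cA(D)$. The proposition then follows by taking invariants under $\Ga(\Qb/\ell)$.

\vskip1mm

\noindent {\it Sections and line bundles.} Let $z$ be $\bar{\eta}$ or $\bar{t}$, and let $\Omega_z$ be $\Omega$ or $\Qb$, respectively. Call a line bundle on $W_z$ or $Y_z$ {\it admissible} if its restriction to the fiber $\cB_x$ is algebraically trivial. Since $\cD_z$ is connected, such a bundle is algebraically trivial on all fibers of $W_z \to \cD_z$. It therefore defines an element of $M_z := \cA(\cD_z)$. Conversely, a section $s$ is defined by the corresponding pullback $\cL_s$ of the normalized Poincar\'e bundle.

Let $M^0_z \subset M_z$ be the image of $\Pic^0(Y_z)$, and let $e \colon M_z \to \cA_x(\Omega_z)$ be evaluation at $x$. We claim that there is an abelian subvariety $C \subset \cA_x$ over $\Qb$ such that
\begin{equation}\label{E:ev}
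e \colon M^0_z \stackrel{\sim}{\longrightarrow} C(\Omega_z) \ \ \ \text{for} \ \ z = \bar{\eta} \ \ \text{and} \ \ z = \bar{t}.
\end{equation}
Indeed, restriction to $\cB_x \times T$ is a homomorphism of abelian schemes $\Pic^0_{Y/T} \to \cA_x \times T$ over $T_{\Qb}$. By Lemma \ref{L:rigid}, its fibers all have the same image $C$, which gives surjectivity. On the other hand, the universal line bundle defines a homomorphism $\Pic^0_{Y_z} \times \cD_z \to \cA \times_{\widetilde{U}} \cD_z$ of abelian schemes over $\cD_z$. By the same lemma, an element of $M^0_z$ that vanishes at $x$ vanishes everywhere. This proves (\ref{E:ev}).

Suppose that $s \in \cA(\widetilde{U}_{\Qb})$ vanishes on $D_{\Qb}$. The pullback of $\cL_s$ to $W_{\Qb}$ extends to the smooth variety $Y_{\Qb}$, and it is trivial on $W_{\bar{t}}$. Hence its class in $N_{\bar{\eta}}$ is zero, which means that $s \in M^0_{\bar{\eta}}$. As $x \in D(\Qb)$, we have $e(s) = 0$, and so $s = 0$. Thus (\ref{E:res}) is injective.

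Now let $s \in \cA(D)$. Let $R \subset \Omega$ be a valuation ring over $t$ with residue field $\Qb$, defining the specialization map. Every line bundle on $Y_{\bar{\eta}}$ extends to $Y_R$. So there is a line bundle $\cL$ on $Y_R$ whose class in $N_{\bar{t}}$ is that of $\cL_s$. It is admissible on the special fiber, and hence defines a section of $\cA$ over the connected scheme $\cD_R$. Let $s_{\eta} \in M_{\bar{\eta}}$ and $s_t \in M_{\bar{t}}$ be the two fibers of this section. Then
\begin{equation}\label{E:cong}
s_t - s \in M^0_{\bar{t}} \ \ \ \text{and} \ \ \ \sigma(s_{\eta}) - s_{\eta} \in M^0_{\bar{\eta}} \ \ \text{for all} \ \ \sigma \in \Ga(\Omega/\Qb(\tau)).
\end{equation}
The first relation holds by construction. For the second, note that $\cL_s$ is defined over $\ell$. So the class of $\cL$ in $N_{\bar{\eta}}$ is fixed by the decomposition group, and hence, by (2), by the whole Galois group.

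It follows from (\ref{E:ev}) and (\ref{E:cong}) that the image of $e(s_{\eta})$ in $\cA_x/C$ is a $\Qb(\tau)$-point. An abelian variety contains no rational curves, so this point is constant. It therefore equals its specialization, which is the image of $e(s_t)$, and hence also of $e(s)$. Thus $e(s) - e(s_{\eta}) \in C(\Omega)$.

Since $\Pic^0_{Y/T}$ is proper, its $\Omega$-points extend to $R$-points. Twisting $\cL$ by such a point preserves (\ref{E:cong}), and by (\ref{E:ev}) we can choose the twist so that $e(s_{\eta}) = e(s)$. Then also $e(s_t) = e(s)$. Both differences in (\ref{E:cong}) now vanish at $x$, so they are zero by (\ref{E:ev}). This shows that $s_{\eta}$ is a point of $A$ over $\Qb(\cD) = \Qb(\widetilde{U})$, that is, an element of $\cA(\widetilde{U}_{\Qb})$. Its restriction to $D_{\Qb}$ is $s_t = s$. \hfill $\Box$

\section{Proofs of Theorems \ref{T:forms}, \ref{T:coh}, and \ref{T:conj}}\label{S:proofs}

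The proof of Theorem \ref{T:coh} uses only the following property of $G$, which is provided by Theorems \ref{T:Han} and \ref{T:def}:

\vskip2mm

\noindent $(*)$ {\it $G$ is a $K$-group locally of finite type, $A = G^{\circ}$ is an abelian variety, and there is a finite extension $L_0/K$ such that every component of $G_{\Kb}$ contains an $L_0$-point.}

\vskip2mm

\noindent It implies that $G(F) = G(L_0) \cdot A(F)$ for every field $F \supset L_0$. It is inherited by $G/G^{\circ}$ and, after enlarging $L_0$, by the twist of $G$ by any cocycle with values in $G(\Kb)$.

\begin{lemma}\label{L:retr}
Let $G$ satisfy $(*)$, and let $L/K$ be a finite Galois extension containing $L_0$. Assume that $d \geq 2$, or that $d = 1$ and $A$ is trivial. Then there exist $v \in V$ with a unique extension $w$ to $L$, and a homomorphism
$$
r \colon G(L_w) \longrightarrow G(L)
$$
that is the identity on $G(L)$ and commutes with $\Ga(L_w/K_v) = \Ga(L/K)$.
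\end{lemma}
\begin{proof}
Suppose that $d = 1$ and $A$ is trivial, and write $K$ as a finite extension of $\Q(\tau)$. By Hilbert's Irreducibility Theorem, there are infinitely many $t \in \Q$ for which the place $\tau = t$ has a unique extension $w$ to $L$. For all but finitely many of them, $w$ lies above a place in $V$. We have $G(L_w) = G(L)$, so we can take $r$ to be the identity.

Suppose now that $d \geq 2$, and take $v$ and $w$ as in Proposition \ref{P:MW}. Let $A_1$ be the kernel of the reduction map $A(L_w) \to A^{(w)}(L^{(w)})$. It is stable under the Galois group, and
$$
A(L_w) = A(L) \oplus A_1.
$$
Conjugation by an element of $G(L)$ is an $L$-automorphism of $A$. It extends to the abelian scheme over the valuation ring of $w$, and so it preserves $A_1$. Since $G(L_w) = G(L) \cdot A(L_w)$, we conclude that $G(L_w) = G(L) \ltimes A_1$. We let $r$ be the projection to $G(L)$.
\end{proof}

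\noindent {\it Proof of Theorem \ref{T:coh}.} We prove the three statements for any group $G$ satisfying $(*)$.

\vskip1mm

(i) and (ii): Let $\xi , \xi' \in Z^1(K , G)$ be cocycles that are cohomologous over $K_v$ for all $v \in V$. Choose a finite Galois extension $L/K$ containing $L_0$ such that both are inflated from cocycles $\Ga(L/K) \to G(L)$. Let $v$, $w$ and $r$ be as in Lemma \ref{L:retr}. There exists $g \in G(\overline{K_v})$ with
$$
\xi'(\sigma) = g^{-1} \xi(\sigma) \sigma(g) \ \ \text{for all} \ \ \sigma \in \Ga(\overline{K_v}/K_v).
$$
Both cocycles are trivial on $\Ga(\overline{K_v}/L_w)$, so $g \in G(L_w)$. Applying $r$, we obtain
$$
\xi'(\sigma) = r(g)^{-1} \xi(\sigma) \sigma(r(g)) \ \ \text{for all} \ \ \sigma \in \Ga(L/K).
$$
Thus $\xi$ and $\xi'$ are cohomologous over $K$.

\vskip1mm

(iii): The fiber of $\lambda_{G,V}$ through the class of a cocycle is in bijection with the kernel of the corresponding map for the twisted group (see \cite[Ch.~I, \S 5.3]{Serre}). After twisting and enlarging $L_0$, we are reduced to showing that $\ker \lambda_{G,V}$ is finite when $G$ satisfies $(*)$, the extension $L_0/K$ is Galois, and $\Sha(A_{L_0} , V^{L_0})$ is finite.

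Let $\xi \in \ker \lambda_{G,V}$. By (ii), applied to $G/A$, the image of $\xi$ in $H^1(K , G/A)$ is trivial. So $\xi$ is the image of a class $\zeta \in H^1(K , A)$. For any field $F \supset L_0$, the map $G(F) \to (G/A)(F)$ is surjective, and hence $H^1(F , A) \to H^1(F , G)$ has trivial kernel. Taking for $F$ the completions of $L_0$, we see that the restriction of $\zeta$ to $L_0$ lies in the finite group $\Sha(A_{L_0} , V^{L_0})$.

The kernel of the restriction map $H^1(K , A) \to H^1(L_0 , A)$ is $H^1(\Ga(L_0/K) , A(L_0))$. This group is finite because $A(L_0)$ is finitely generated, by the Mordell-Weil-N\'eron theorem \cite[Ch.~6]{Lang}. So there are only finitely many possibilities for $\zeta$, and hence for $\xi$. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:forms}.} For $v \in V$, let $K_v^h \subset \Kb$ be a henselization. An isomorphism or birational map over $K_v$ is defined over a finitely generated $K$-subalgebra of $K_v$. After localizing, we may assume that this subalgebra is smooth, and that each of its points specializes the map to an isomorphism or a birational map, respectively. A smooth $K$-scheme that has a $K_v$-point also has a $K_v^h$-point, by Hensel's lemma. So our hypotheses remain true with $K_v^h$ in place of $K_v$.

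In case (i), let $G \subset \BB_X$ be the closed $K$-subgroup with $G(\Kb) = \Aut(X_{\Kb})$, given by Lemma \ref{L:closed}. In case (ii), let $G = \BB_X$. Choose an isomorphism, respectively a birational map, $\varphi$ from $X_{\Kb}$ to $X'_{\Kb}$. The cocycle $\sigma \mapsto \varphi^{-1}\sigma(\varphi)$ takes values in $G(\Kb)$. Its class is trivial over every $K_v^h$, so it lies in $\ker \lambda_{G,V}$.

As we saw in \S\ref{S:def}, the group $G^{\circ}$ is trivial if the Albanese variety is. Hence part (i) or (ii) of Theorem \ref{T:coh} applies, and there is $g \in G(\Kb)$ with $\varphi^{-1}\sigma(\varphi) = g^{-1}\sigma(g)$ for all $\sigma \in \Gamma_K$. Then $\varphi g^{-1}$ is defined over $K$. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:conj}.} As in the preceding proof, $f$ and $f'$ are conjugate over $K_v^h$ for all $v \in V$. Pick $\varphi \in \BB_X(\Kb)$ with $f' = \varphi f \varphi^{-1}$. The cocycle $\sigma \mapsto \varphi^{-1}\sigma(\varphi)$ takes values in the centralizer $G$ of $f$, which is a closed $K$-subgroup of $\BB_X$, and its class lies in $\ker \lambda_{G,V}$. By Theorem \ref{T:coh}, there is $g \in G(\Kb)$ such that $\varphi g^{-1}$ is defined over $K$. This element conjugates $f$ to $f'$. \hfill $\Box$

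\begin{rem}
The place in Lemma \ref{L:retr} has residue characteristic zero. So in Theorems \ref{T:forms}, \ref{T:coh}(i)--(ii) and \ref{T:conj}, one may replace $V$ by its subset of places that are trivial on $\Q$.
\end{rem}

\begin{rem}
Lemma \ref{L:retr} has no analogue over a number field, where almost all decomposition groups are cyclic. Theorem \ref{T:def} still gives some information there. Let $X$ be non-uniruled, and suppose that its automorphism group $G$ has trivial connected component. Then $G(\Kb) = G(L)$ for a number field $L$. The cocycle of a companion restricts to a homomorphism $\Gamma_L \to G(L)$ that is trivial on almost all decomposition groups, and hence is trivial by Chebotarev's Density Theorem. Thus all companions of $X$ become isomorphic to $X$ over the single field $L$.
\end{rem}

\begin{rem}\label{R:uniruled}
Theorem \ref{T:forms} is false for uniruled varieties when $d = 1$. Let $E/\Q$ be the Jacobian of Selmer's cubic, let $\mathscr{E}$ be a regular proper model of $E$ over $\Z$, and let $V$ be the corresponding set of places of $K = \Q(E)$. The class of the cubic gives an element $\alpha \in \mathrm{Br}(\mathscr{E})$ of order $3$ (see \cite[\S 4]{Gro}). The normalization of a prime divisor of $\mathscr{E}$ is either the spectrum of a ring of integers or a complete curve over a finite field, so its Brauer group has no $3$-torsion. Hence $\alpha$ vanishes over every $K_v$, although not over $K$. A Severi-Brauer variety of class $\alpha$ is therefore a nontrivial companion of a projective space.

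Whether uniruled varieties have finitely many companions is a question of a different nature. For the variety of Borel subgroups of a group $G$ of type $\mathsf{G}_2$ or $\mathsf{E}_8$, it asks for the finiteness of $\ker \lambda_{G,V}$, which is part of \cite[Conjecture 6.1]{RR-survey}. Our arguments do not apply to it.
\end{rem}

\end{document}
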